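\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Exact nucleation barriers around heterogeneities in $\phi^4$-field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Heterogeneities catalyse the decay of a false vacuum, but beyond the thin-wall limit the nucleation barrier is usually found numerically. This article constructs $\phi^4$ theories in $D=1,2,3$ space dimensions where it is found exactly. The source is smooth and exponentially localised, and the bias may take any value below the spinodal. The false vacuum and the critical bubble are given in closed form, and the barrier is one explicit integral. A sharp inequality proves that no path, symmetric or not, escapes at lower energy. Below that energy, one integral of the initial field decides between relaxation and nucleation. For positive bias and a wide heterogeneity, the volume of the nucleated phase grows at least as $t^D$ for any positive damping. With degenerate vacua and $D\geq2$ it stays bounded. The barrier also gives the exact Euclidean saddle-point action at high temperature.
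\end{abstract}

\maketitle

\section{Introduction}

First-order phase transitions often begin at impurities, and black holes may play this role for the Higgs vacuum \cite{Gregory2014,Burda2015}. The thermal lifetime of a false vacuum depends exponentially on the energy of the \emph{critical bubble}, the lowest saddle through which the field can escape \cite{Langer1969,Linde1983}. In homogeneous theories this saddle is spherical \cite{Coleman1978}. A heterogeneity makes the problem harder in three ways. It deforms the false vacuum, it may favour a bubble that is off-centre or not spherical, and it may trap the bubble after nucleation.

Seeded nucleation has been studied in the thin-wall approximation \cite{Grinstein2015,Canaletti2024} and on the lattice \cite{Blasi2026}. Kato treated a point impurity in one dimension with a cubic potential, and showed that in higher dimensions the profile of the impurity cannot be ignored \cite{Kato2001}. Espinosa and co-workers recently obtained analytic thick-wall bounces by reconstructing a position-dependent potential from a chosen solution \cite{Espinosa2026}. They assume that the bounce is centred on the impurity.

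The closest work is that of Mar\'in \cite{Marin2020}, who used an inverse problem, in the spirit of Ref.~\cite{Gonzalez1992}, to find a force for which $\tanh[B(r-r_o)]$ solves the driven $\phi^4$ equation. The linear stability of that bubble was analysed for radial perturbations in the limit $Br_o\gg1$, and nucleation and vacuum decay were observed in simulations. Only one stationary state of that model is known exactly, so its barrier is not determined.

This article solves the nucleation problem itself for the same equation. A different inverse problem gives a force with \emph{two} explicit stationary states. The main result is that these are the false vacuum and the lowest saddle of the full nonlinear theory, among configurations of any shape. The barrier is then shown to be the sharp energy threshold of the real-time dynamics. No thin-wall limit or truncation of the potential is used. The works above contain no such result, and none appears to be available for a localised source in two or three dimensions.

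Section~\ref{Sec:Bubbles} constructs the theories and states the results. Section~\ref{Sec:Stability} proves that the barrier is exact. Sections~\ref{Sec:Relax} and \ref{Sec:Decay} determine the evolution on each side of it. Heterogeneities of other shapes are considered in Section~\ref{Sec:Other}, and finite temperature in Section~\ref{Sec:Thermal}. Section~\ref{Sec:Conclusions} gives the conclusions.

\section{False vacua and critical bubbles in $\phi^4$ systems\label{Sec:Bubbles}}

In the normalisation of Ref.~\cite{Marin2020}, the field obeys
\begin{equation}\label{Eq:motion}
\partial_{tt}\phi-\nabla^2\phi+\gamma\partial_t\phi+U'(\phi)=f(\mathbf r),\qquad U(\phi)=\tfrac18(\phi^2-1)^2,
\end{equation}
with $\mathbf r\in\mathbb R^D$, $D\in\{1,2,3\}$ and $\gamma\geq0$. Far from the heterogeneity $f\to-h$, where the bias satisfies $0\leq h<1/(3\sqrt3)$. The largest root $v\in(1/\sqrt3,1]$ of $U'=-h$ is the false vacuum at infinity. The middle root $\phi_0$ is the top of the potential barrier. Set
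\[
M^2:=U''(v)=\tfrac12(3v^2-1),\qquad \kappa:=\tfrac32v,\qquad n:=D-1 .
\]
Integrals without limits are over $\mathbb R^D$, $\|\cdot\|_p$ is the $L^p$ norm, and $s_\pm:=\max(\pm s,0)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Two fields $\phi_F=\bar\phi+u/2$ and $\phi_C=\bar\phi-u/2$ are stationary for the same force if and only if $\nabla^2u=\frac12(3\bar\phi^2+u^2/4-1)u$. This equation is algebraic in $\bar\phi$. Therefore a positive function $u$, with $q:=\nabla^2u/u$, determines both states and the force:
\begin{subequations}\label{Eq:inverse}
\begin{gather}
\bar\phi=\sqrt{\frac{1+2q}{3}-\frac{u^2}{12}},\qquad \phi_F=\bar\phi+\frac u2,\qquad\phi_C=\bar\phi-\frac u2,\\
f=-\nabla^2\bar\phi+U'(\bar\phi)+\tfrac38\bar\phi u^2 .
\end{gather}
\end{subequations}

The following conditions will ensure that $\phi_C$ is the critical bubble. Let $u(r)>0$ be smooth on $\mathbb R^D$, with $p:=-u'/u$ bounded, and with $u\to0$ and $q\to M^2$ at infinity. Such a profile decays exponentially. It is called \emph{admissible} if, for all $r>0$,
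\begin{subequations}\label{Eq:adm}
\begin{gather}
1+2q\geq u^2,\label{Eq:adma}\\
W'\geq0,\qquad\text{where } W:=q+\kappa u,\label{Eq:admb}\\
\Theta:=p'+\frac{np}{5r}+\frac{2n(5-n)}{25r^2}-\frac{\kappa u}{3}>0.\label{Eq:admc}
\end{gather}
\end{subequations}
Condition \eqref{Eq:adma} gives $\bar\phi\geq u/2$. Condition \eqref{Eq:admb} gives $W\leq M^2$, so $0<3\bar\phi^2\leq3v^2-3vu\leq3(v-u/2)^2$. Hence
\begin{equation}\label{Eq:order}
0<u\leq\phi_F\leq v .
\end{equation}

Explicit admissible profiles exist for every $D$ and $h$. Let $G(\rho)$ be $e^{-M\rho}$, $K_0(M\rho)$ or $e^{-M\rho}/\rho$ for $D=1,2,3$ respectively, where $K_0$ is the modified Bessel function. Define
\begin{equation}\label{Eq:family}
u=a\,\frac{G(\rho)}{G(\rho_0)},\qquad \rho:=\frac{\ln(2\cosh Br)}{B},\qquad\rho_0:=\frac{\ln2}{B}.
\end{equation}
Write $k(\rho):=-G'(\rho)/G(\rho)$ and $k_0:=k(\rho_0)$. The profile \eqref{Eq:family} is admissible whenever
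\begin{equation}\label{Eq:range}
0<B\leq\frac M2,\qquad 0<a<\frac{4B}{3v}\Big(B+\frac{M^2}{k_0}\Big),\qquad a^2+2DBk_0\leq1 .
\end{equation}
Since $k_0\to M$ as $B\to0$, this range is never empty.

To verify the claim, note first that $k\geq M$ and $0\leq-dk/d\rho\leq d_D/\rho^2$, with $d_1=0$, $d_2=3/4$ and $d_3=1$. This is immediate for $D=1,3$. For $D=2$ one has $K_0(M\rho)=e^{-M\rho}\int_0^\infty e^{-M\rho y}[y(y+2)]^{-1/2}dy$. Averaging with this weight gives $k=M(1+\langle y\rangle)$ and $-dk/d\rho=M^2\,\mathrm{Var}(y)$. Removing the decreasing factor $(y+2)^{-1/2}$ from the weight raises $\langle y^2\rangle$ to $3/(4M^2\rho^2)$, which proves the bound.

Let $S:=\mathrm{sech}\,Br$ and $T:=\tanh Br$. Then $p=kT$ and $u\leq aS^{M/B}\leq aS^2$. From $G''+nG'/\rho=M^2G$ one obtains
\begin{equation}\label{Eq:q}
q=M^2-(M^2+Bk)S^2-nk\,\frac Tr\,\frac{\rho-rT}{\rho}.
\end{equation}
The function $\rho-rT$ has derivative $-BrS^2$ and vanishes at infinity. Thus both subtracted terms are products of non-negative, non-increasing factors. It follows that $q\geq q(0)=-DBk_0$, which gives \eqref{Eq:adma}. It also follows that $q'\geq2B(M^2+Bk)S^2T$. Since $-u'\leq akS^2T$ and $k\leq k_0$, the bound on $a$ gives \eqref{Eq:admb}.

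The same bound gives $\kappa a/3<MB$. With $\sigma:=T/\rho$ and $r\leq\rho$, this implies
\[
\Theta>\sigma\Big[\frac{nM}{5}-\Big(d_D-\frac{2n(5-n)}{25}\Big)\sigma\Big].
\]
The coefficient in round brackets is $0$, $0.43$ or $0.52$ for $D=1,2,3$. Moreover, $B\rho=\ln2-\frac12\ln(1-T^2)\geq T\sqrt{2\ln2}$, so $\sigma<0.43M$. The square bracket is therefore non-negative, which gives \eqref{Eq:admc}. Equation~\eqref{Eq:q} also shows that the force is smooth and that $f+h=O(e^{-2Br})$.

To state the results, write $\phi=\phi_F-\chi$. The static energy relative to $\phi_F$ is
\begin{equation}\label{Eq:J}
J[\chi]=\int\Big[\tfrac12|\nabla\chi|^2+P(\mathbf r,\chi)\Big],\qquad
P:=\tfrac14(3\phi_F^2-1)\chi^2-\tfrac12\phi_F\chi^3+\tfrac18\chi^4 .
\end{equation}
Equation~\eqref{Eq:motion} becomes $\partial_{tt}\chi+\gamma\partial_t\chi=-J'[\chi]$, where $J'[\chi]=-\nabla^2\chi+\partial_\chi P$. Note that $\partial_\chi^2P\geq-1/2$, so $P\geq-\chi^2/4$. The nonlinearity is locally Lipschitz from $H^1$ to $L^2$. Hence data $(\chi,\partial_t\chi)\in H^1\times L^2$ have a unique global solution, and
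\begin{equation}\label{Eq:energy}
\mathcal E:=\tfrac12\|\partial_t\chi\|_2^2+J[\chi],\qquad \frac{d\mathcal E}{dt}=-\gamma\|\partial_t\chi\|_2^2 .
\end{equation}
The virial $K[\chi]:=\int\chi J'[\chi]$ satisfies
\begin{equation}\label{Eq:virial}
J[\chi]-\tfrac12K[\chi]=\tfrac18\int\chi^3(2\phi_F-\chi).
\end{equation}
Since $J'[u]=0$, the energy of $\phi_C$ is
\begin{equation}\label{Eq:barrier}
E_b=\frac14\int u^3\sqrt{\frac{1+2q}{3}-\frac{u^2}{12}} .
\end{equation}

Let $N:=\|u\|_3$. A configuration is called \emph{subcritical} if $\|\chi\|_3<N$ and \emph{supercritical} if $\|\chi\|_3>N$. Let $\mathcal V(t)$ be the volume of the region $\phi<\phi_0$, where the field lies on the true-vacuum side of the potential. The following statements hold with no symmetry assumption on $\chi$.

\medskip\noindent
\textbf{(A) Exact barrier.} \emph{Let $u$ be admissible. If $\|\chi\|_3=N$, then $J[\chi]\geq E_b$, with equality only for $\chi=u$. Among all continuous paths from $\phi_F$ to a configuration of lower energy, the least possible maximum of $J$ is $E_b$. The bubble $\phi_C$ has exactly one negative mode and no zero mode.}

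\medskip\noindent
\textbf{(B) Dynamical threshold.} \emph{Let $u$ be admissible and $\mathcal E(0)<E_b$. Then the field is either subcritical for all $t\geq0$ or supercritical for all $t\geq0$. In the first case, if $\gamma>0$, it converges exponentially to $\phi_F$ in $H^1\times L^2$.}

\medskip\noindent
\textbf{(C) Vacuum decay.} \emph{For each $h_0>0$ there is $B_0>0$ with the following property. Take the profile \eqref{Eq:family}--\eqref{Eq:range} with $h\geq h_0$ and $B\leq B_0$, and any $\gamma>0$. Then every supercritical solution with $\mathcal E(0)<E_b$ satisfies $\mathcal E(t)\leq-ct^D$ and $\mathcal V(t)\geq ct^D$ for all large $t$.}

\section{Nonlinear stability analysis\label{Sec:Stability}}

The proof of (A) bounds the quartic energy from below by a cubic functional that touches it at $\chi=u$. The cubic problem is solved first.

For every $\chi\in H^1$ one has $\int(|\nabla\chi|^2+q\chi^2)=\int u^2|\nabla(\chi/u)|^2\geq0$. Consequently, if $Y$ is continuous, $Y>q$, and $Y\to M^2$ at infinity, then
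\begin{equation}\label{Eq:coercive}
\int(|\nabla\chi|^2+Y\chi^2)\geq c\|\chi\|_{H^1}^2 .
\end{equation}
Indeed, the left side dominates $\int(Y-q)\chi^2$, which controls $\chi$ on any fixed ball, and $Y\geq M^2/2$ outside a large ball.

The key estimate is the sharp inequality
\begin{equation}\label{Eq:Sobolev}
Q[\chi]:=\int(|\nabla\chi|^2+W\chi^2)\geq\kappa N\|\chi\|_3^2 ,
\end{equation}
which is an equality for $\chi=u$. To prove it, minimise $Q$ at fixed $\|\chi\|_3$. By \eqref{Eq:admb}, symmetric decreasing rearrangement does not increase $Q$ \cite{LiebLoss}. A rearranged minimising sequence is bounded in $H^1$ by \eqref{Eq:coercive}. It is therefore bounded pointwise by $Cr^{-D/2}$, and is precompact in $L^3$. Thus a radial minimiser exists. A multiple $\xi$ of it is a positive solution of $-\nabla^2\xi+W\xi=\kappa\xi^2$, and $\xi$ and $\xi'$ decay exponentially. It remains to show that $\xi=u$.

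This step adapts the generalised Pohozaev method of Refs.~\cite{Yanagida1991,Shioji2013}. The ratio $w:=\xi/u$ satisfies $w'(0)=0$ and
\begin{equation}\label{Eq:w}
w''+\Big(\frac nr-2p\Big)w'=\kappa uw(1-w).
\end{equation}
Set $b:=2n/(5r)-p$ and
\[
X:=r^{6n/5}u^2\Big[\tfrac12w'^2+bww'+\tfrac{\kappa}{3}uw^2(w-1)\Big].
\]
On differentiating and using \eqref{Eq:w}, the terms in $w'^2$ and in $uw^2(w-1)$ cancel. The coefficient of $ww'$ is $b'+nb/(5r)+\kappa u/3=-\Theta$. Hence
\begin{equation}\label{Eq:X}
X'=-r^{6n/5}u^2\,\Theta\,ww' .
\end{equation}
Since $uw=\xi$ and $uw'=\xi'+p\xi$, one also has $X\to0$ at infinity.

Suppose that $w(0)>1$. Then $X(0)\geq0$ and $w'<0$ for small $r>0$. By \eqref{Eq:admc}, $X$ is positive and increasing as long as $w'<0$. At a first zero of $w'$ one would have $w''\geq0$, hence $w\leq1$ by \eqref{Eq:w}, and hence $X\leq0$. So there is no such zero, and $X$ increases for all $r$, which contradicts $X\to0$. The case $w(0)<1$ is excluded in the same way, with the inequalities reversed. Thus $w(0)=1$, so $w\equiv1$, and \eqref{Eq:Sobolev} is proved.

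Now return to the quartic theory. Completing a square gives
\[
\partial_\chi P=\chi\Big[\tfrac12\big(\tfrac32\phi_F-\chi\big)^2+\tfrac38\phi_F^2-\tfrac12\Big].
\]
Define
\begin{equation}\label{Eq:Omega}
\Omega(s):=\tfrac12\big(\tfrac32\phi_F-s\big)_+^2+\tfrac38\phi_F^2-\tfrac12,
\end{equation}
whose dependence on $\mathbf r$ is left implicit, and
\[
\tilde J[\chi]:=\int\Big[\tfrac12|\nabla\chi|^2+\int_0^{|\chi|}s\,\Omega(s)\,ds\Big],\qquad
\tilde K[\chi]:=\int\Big[|\nabla\chi|^2+\Omega(|\chi|)\chi^2\Big].
\]
Then $J\geq\tilde J$ and $K\geq\tilde K$, with equality when $0\leq\chi\leq\frac32\phi_F$. By \eqref{Eq:order}, $\tilde J[u]=E_b$ and $\Omega(u)=q$.

Also by \eqref{Eq:order}, $\Omega(s)+\kappa s$ is strictly increasing for $s\geq0$. It equals $W$ at $s=u$. Therefore $\int_u^{|\chi|}s[\Omega(s)+\kappa s-W]\,ds\geq0$ at every point, with equality only where $|\chi|=u$. Integrating over space and using $Q[u]=\kappa N^3$, one obtains
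\begin{equation}\label{Eq:tangent}
\tilde J[\chi]\geq E_b+\tfrac12\big(Q[\chi]-\kappa N^3\big)-\tfrac\kappa3\big(\|\chi\|_3^3-N^3\big).
\end{equation}
Together with \eqref{Eq:Sobolev}, this bounds the whole energy landscape:
\begin{equation}\label{Eq:landscape}
J[\chi]\geq\tilde J[\chi]\geq E_b-\frac\kappa6\big(\|\chi\|_3-N\big)^2\big(2\|\chi\|_3+N\big).
\end{equation}
In particular, $J\geq E_b$ when $\|\chi\|_3=N$. Equality requires $|\chi|=u$, and then $\chi=u$ because $J[\chi]-J[|\chi|]=\int\phi_F\chi_-^3$.

The next step locates the configurations of negative energy. Since $\Omega$ is non-increasing, integrating $d\tilde J[\lambda\chi]/d\lambda$ from $\lambda=1$ gives
\begin{equation}\label{Eq:ray}
\tilde J[\lambda\chi]\leq\tilde J[\chi]+\tfrac12(\lambda^2-1)\tilde K[\chi]\qquad(\lambda\geq0).
\end{equation}
Let $\chi\neq0$ be subcritical, with $J[\chi]\leq E_b-\delta$ for some $\delta>0$. Taking $\lambda=N/\|\chi\|_3$ and using \eqref{Eq:landscape} yields $\tilde K\geq2\delta\|\chi\|_3^2/N^2$. Taking $\lambda=0$ yields $\tilde K\leq2J$. Moreover, $\Omega(0)\leq\Omega(s)+\kappa s$, so
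\[
\int\big[|\nabla\chi|^2+\Omega(0)\chi^2\big]\leq\tilde K+\kappa N\|\chi\|_3^2\leq C\tilde K .
\]
As $\Omega(0)=U''(\phi_F)>q$, Eq.~\eqref{Eq:coercive} applies. Hence, with $c$ depending on $\delta$,
\begin{equation}\label{Eq:well}
c\|\chi\|_{H^1}^2\leq\min\{2J[\chi],\,K[\chi]\}.
\end{equation}
Every configuration of negative energy is therefore supercritical. A path from $\chi=0$ to such a configuration must cross $\|\chi\|_3=N$, where $J\geq E_b$.

This value is attained on a straight path. Indeed,
\begin{equation}\label{Eq:path}
J[\lambda u]=E_b-(\lambda-1)^2\Big[(2\lambda+1)E_b-\frac{\lambda^2}{8}\int u^4\Big].
\end{equation}
Here $\int u^4<8E_b$, because $u\leq2\bar\phi$ with strict inequality at large $r$. So on $0\leq\lambda\leq2$ the energy has its unique maximum $E_b$ at $\lambda=1$, and $J[2u]<0$.

Finally, the fluctuation operator of the bubble is
\[
\hat L=-\nabla^2+U''(\phi_C)=-\nabla^2+q-u\big(\tfrac32\phi_F-u\big),
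\]
with essential spectrum $[M^2,\infty)$. It has a negative mode, since $\int u\hat Lu=-\int u^3(\frac32\phi_F-u)<0$. Expanding \eqref{Eq:Sobolev} to second order around $u$ gives $Q[\psi]\geq2\kappa\int u\psi^2$ whenever $\int u^2\psi=0$. For such $\psi\neq0$,
\[
\int\psi\hat L\psi\geq\int u\big(\kappa-\tfrac32\phi_F+u\big)\psi^2>0 .
\]
Thus $\hat L$ is positive on a hyperplane, and it has no second eigenvalue $\leq0$. This completes the proof of (A).

\section{Subcritical bubbles: relaxation to the false vacuum\label{Sec:Relax}}

Statement (B) now follows by the potential-well argument of Payne and Sattinger \cite{Payne1975}. If $\mathcal E(0)=E_b-\delta$, then $J[\chi(t)]\leq E_b-\delta$ at all later times. By (A), the continuous function $\|\chi(t)\|_3$ never equals $N$.

In the subcritical case, Eq.~\eqref{Eq:well} shows that $\chi$ stays bounded in $H^1$. Hence $\mathcal E$ is comparable to $\|\chi\|_{H^1}^2+\|\partial_t\chi\|_2^2$. For small $\epsilon>0$, so is
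\[
F:=\mathcal E+\epsilon\int\Big(\chi\,\partial_t\chi+\frac\gamma2\chi^2\Big).
\]
If $\gamma>0$, choose also $\epsilon<\gamma$. Then \eqref{Eq:well} gives
\[
\frac{dF}{dt}=-(\gamma-\epsilon)\|\partial_t\chi\|_2^2-\epsilon K[\chi]\leq-cF ,
\]
which proves (B).

The threshold is sharp. By \eqref{Eq:path}, the field $\phi_F-\lambda u$ released from rest relaxes if $0\leq\lambda<1$, and never returns if $1<\lambda\leq2$.

\section{Vacuum decay beyond the barrier\label{Sec:Decay}}

A nucleated bubble need not expand. Suppose first that $h=0$ and $D\geq2$, and let $f$ be any force in $L^1\cap L^{4/3}$. Young's inequality gives $|f(\phi-1)|\leq\frac12U(\phi)+C(|f|+|f|^{4/3})$. For a solution with $\phi-1\in H^1$ the energy does not increase, so $\int[|\nabla\phi|^2+U(\phi)]$ is bounded in time. As in Ref.~\cite{Modica1987}, the coarea formula and the isoperimetric inequality give
\begin{equation}\label{Eq:nodecay}
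\frac12\int\big[|\nabla\phi|^2+U(\phi)\big]\geq\int_0^1\sqrt{U(s)}\;\mathrm{Per}\{\phi<s\}\,ds\geq c\,\mathcal V^{1-1/D}.
\end{equation}
Thus $\mathcal V(t)$ is bounded. For $h=0$, a supercritical bubble of the present model persists but does not grow without limit. The bound also covers the force of Ref.~\cite{Marin2020}. The complete conversion seen in the simulations there is therefore an effect of the finite box.

With a bias, one must exclude that the heterogeneity pins the bubble. There is no comparison principle for weak damping, so energy methods are needed, as for one-dimensional fronts \cite{Gallay2009}. The proof of (C) has four steps. It uses the following bounds, which are uniform over the range \eqref{Eq:range} for small $B$:
\begin{equation}\label{Eq:wide}
\frac1{\sqrt3}-CB\leq\phi_F\leq v,\qquad|\nabla\phi_F|\leq CB,\qquad N^3\leq CB^{3/2}.
\end{equation}
They follow from \eqref{Eq:q}, $a\leq2MB/v$ and $u\leq aS^{M/B}\leq a/(1+MBr^2/2)$.

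\emph{Step 1: a comparison configuration.} Fix $t_0\geq0$ and write $\chi_0:=\chi(t_0)$. Minimise
\[
\Phi[\xi]:=J[\xi]+\|(\xi-\chi_0)_+\|_2^2\qquad\text{over }\xi\in H^1\text{ with }\|\xi\|_3\geq N .
\]
The infimum is at most $\Phi[\chi_0]\leq\mathcal E(t_0)<E_b$. The penalty is at least $\frac12\|\xi_+\|_2^2-\|\chi_0\|_2^2$, while $P\geq-\xi^2/4$ and $J[-\xi_-]\geq c\|\xi_-\|_{H^1}^2$. A minimising sequence $\xi_j$ is therefore bounded, and a subsequence has a weak limit $\zeta$.

Choose $R_1$ so that $\phi_F\geq1/\sqrt3$ for $r\geq R_1$. The potential in $\Phi$, as a function of $s=\xi(\mathbf r)$, has second derivative at least $-1/2$. This derivative can be negative only where $r<R_1$ or $0<s<\chi_0$. Let $\Psi[\xi]$ be the integral of the function of $s$ that has second derivative $1/2$ on that set and $0$ elsewhere, and that vanishes with its first derivative at $s=0$. Then $\Phi+\Psi$ is convex. For $r\geq R_1$ the slope of this function is at most $|\chi_0|/2$, so $\Psi$ is weakly continuous on bounded subsets of $H^1$.

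It follows that $\Phi[\zeta]\leq\lim\Phi[\xi_j]$ and that, uniformly for $0\leq\lambda\leq1$,
\[
\Phi[(1-\lambda)\zeta+\lambda\xi_j]\leq(1-\lambda)\Phi[\zeta]+\lambda\Phi[\xi_j]+o(1).
\]
For large $j$ this segment has $J<E_b$, so by (A) it is entirely supercritical. Hence $\zeta$ is a minimiser at which the constraint is not active. It satisfies
\begin{equation}\label{Eq:zeta}
J'[\zeta]=-2z_0,\qquad z_0:=(\zeta-\chi_0)_+,\qquad J[\zeta]\leq\mathcal E(t_0).
\end{equation}
In particular $\zeta\in H^2$, so it is continuous and vanishes at infinity. Testing \eqref{Eq:zeta} with $(\zeta-5/2)_+$ gives $\zeta\leq5/2$, because $\partial_\chi P>0$ above that value. Lowering $\zeta$ does not increase the penalty, so
\begin{equation}\label{Eq:down}
J[\zeta-\psi]\geq J[\zeta]\qquad\text{if }\psi\geq0\text{ and }\|\zeta-\psi\|_3\geq N .
\end{equation}

\emph{Step 2: the wall of $\zeta$ cannot be in equilibrium.} There are $B_0,R,\epsilon>0$, depending only on $h_0$ and $D$, such that for $B\leq B_0$
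\begin{equation}\label{Eq:wall}
\zeta(\mathbf r_1)=\tfrac32\phi_F(\mathbf r_1)\quad\Longrightarrow\quad\int_{|\mathbf r-\mathbf r_1|<R}z_0^2\geq\epsilon .
\end{equation}
Otherwise there is a sequence of counterexamples with $B\to0$, $R\to\infty$ and $\epsilon\to0$. Translate each $\mathbf r_1$ to the origin. Test \eqref{Eq:zeta} with $\zeta\vartheta^4$, where $\vartheta$ is a cut-off function, and use $\zeta\,\partial_\chi P(\mathbf r,\zeta)\geq\zeta^4/4-C$. This bounds $\zeta$ in $H^1$, and then in $H^2$, on each unit ball, with a limiting bound independent of the ball.

By \eqref{Eq:wide}, along a subsequence $\phi_F$ tends locally to a constant $m\in[1/\sqrt3,1)$. Here $m<1$ because $h\geq h_0$. Likewise, $\zeta$ tends locally uniformly and in $H^1_{\rm loc}$ to a bounded solution of
\[
-\nabla^2\zeta_\infty=g(\zeta_\infty),\qquad g(s):=U'(m-s)-U'(m),\qquad\zeta_\infty(0)=\tfrac32m .
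\]
It is not constant, since $g(3m/2)\neq0$. As $N\to0$, Eq.~\eqref{Eq:down} passes to the limit for small multiples of each non-negative test function. Thus $\int[|\nabla\psi|^2-g'(\zeta_\infty)\psi^2]\geq0$ for $\psi\geq0$. Replacing $\psi$ by $|\psi|$ extends this to all test functions, so $\zeta_\infty$ is a \emph{stable} solution.

Two Liouville theorems exclude such a solution. Liu, Wang, Wei and Wu \cite{Liu2023} proved that a bounded stable solution is constant if $g\in C^1$ has finitely many zeros, all simple, and there is no bounded non-constant stable solution in one dimension. These hypotheses hold for $m>1/\sqrt3$. Indeed, such a one-dimensional solution would be monotone, and would join two critical points of $U(\phi)-U'(m)\phi$ of equal height. The three critical values are distinct because $U'(m)\neq0$.

For $m=1/\sqrt3$ one has $g(s)=\frac12s^2(3m-s)$. The maximum principle gives $0<\zeta_\infty<3m$, so $g$ may be replaced by $g_+$. Dupaigne and Farina \cite{Dupaigne2022} proved that, for a locally Lipschitz non-negative nonlinearity and $D\leq10$, a stable solution that is bounded below is constant. In both cases there is a contradiction, which proves \eqref{Eq:wall}.

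\emph{Step 3: the force is controlled by the energy.} Let $Z:=\|z_0\|_2$ and $\Sigma:=\{\zeta>\frac32\phi_F\}$, a bounded open set. From here on, constants may depend on the model and on $\delta:=E_b-\mathcal E(0)$, but not on $t_0$.

By \eqref{Eq:wall}, at most $CZ^2$ unit lattice cubes meet $\partial\Sigma$. Every line that meets $\Sigma$ also meets $\partial\Sigma$. Thus, for $D\geq2$, each projection of $\Sigma$ on a coordinate hyperplane has measure at most $CZ^2$. The Loomis--Whitney inequality \cite{Loomis1949} bounds $|\Sigma|^{D-1}$ by the product of these $D$ measures, so
\begin{equation}\label{Eq:LW}
|\Sigma|\leq CZ^{2D/(D-1)} .
\end{equation}

Set $\eta:=\zeta_+$. Shrinking $\zeta_-$ to zero does not increase $J$. Hence $J[\eta]\leq\mathcal E(t_0)$, and $\eta$ is supercritical by (A). From \eqref{Eq:zeta}, $-2Z\|\eta\|_2\leq K[\eta]\leq0$. The upper bound and \eqref{Eq:coercive} give $c\|\eta\|_2^2\leq\int\phi_F\eta^3$. Equation~\eqref{Eq:virial} and $\eta\leq5/2$ give
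\[
J[\eta]-\tfrac12K[\eta]\geq\tfrac1{16}\int\phi_F\eta^3-C|\Sigma| .
\]
Combining these inequalities,
\begin{equation}\label{Eq:eta}
c\|\eta\|_2^2\leq\mathcal E(t_0)+CZ^2+C|\Sigma| .
\end{equation}

If $\Sigma$ is not empty, then $Z^2\geq\epsilon$ by \eqref{Eq:wall}. If it is empty, then $\tilde J[\eta]=J[\eta]$ and $\tilde K[\eta]=K[\eta]$. In that case Eq.~\eqref{Eq:ray} with $\lambda=N/\|\eta\|_3<1$, together with \eqref{Eq:landscape} and \eqref{Eq:eta}, gives $\delta\leq Z\|\eta\|_2\leq CZ(1+Z)$. So $Z\geq c$ in both cases. With \eqref{Eq:LW} and \eqref{Eq:eta} when $D\geq2$, this yields for every $D$
\begin{equation}\label{Eq:force}
Z^2\geq c\,\big[1+\mathcal E(t_0)_-\big]^{1-1/D}.
\end{equation}

\emph{Step 4: the force produces dissipation.} For $t_0\leq t\leq t_0+1$ let $z(t):=(\zeta-\chi(t))_+$, and let $d^2:=\int_{t_0}^{t_0+1}\|\partial_t\chi\|_2^2\,dt$. Then $\|z-z_0\|_2\leq d$ and $|\partial_tz|\leq|\partial_t\chi|$. Since $\partial_\chi^2P\geq-1/2$, one has $\int z\,(J'[\zeta]-J'[\chi])\geq-\frac12\|z\|_2^2$. Hence
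\[
-\int zJ'[\chi]\geq2\int z_0z-\tfrac12\|z\|_2^2\geq Z^2-5d^2 .
\]
Let $\theta(t)\geq0$ be a translate of a fixed smooth function, supported in $(t_0,t_0+1)$ and of unit integral. Testing the equation of motion with $\theta z$ gives
\[
Z^2-5d^2\leq\int_{t_0}^{t_0+1}\!dt\int\partial_t\chi\,\big[\gamma\theta z-\partial_t(\theta z)\big]\leq Cd\,(Z+d).
\]
Thus $Z\leq Cd$. From \eqref{Eq:energy} and \eqref{Eq:force},
\begin{equation}\label{Eq:recursion}
\mathcal E(t_0)-\mathcal E(t_0+1)=\gamma d^2\geq c\,\big[1+\mathcal E(t_0)_-\big]^{1-1/D}.
\end{equation}
The energy therefore becomes negative in finite time. After that, $(1+\mathcal E_-)^{1/D}$ increases by at least a fixed amount in each unit of time. So $\mathcal E\leq-ct^D$ for large $t$.

Finally, $P$ is bounded below. Since $\phi_F\to v$, outside a fixed ball $P$ is non-negative wherever $\phi\geq\phi_0$. Hence $\mathcal E\geq-C(1+\mathcal V)$, and (C) follows. The power $t^D$ is optimal, because causality gives $\mathcal V\leq C(1+t)^D$ for compactly supported data.

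In summary, a wide heterogeneity of this family cannot trap the bubble when the bias is positive. The energy \eqref{Eq:barrier} is then the exact threshold for vacuum decay, as well as for nucleation.

\section{Bubble nucleation around other heterogeneities\label{Sec:Other}}

The solvable theories also give information about forces of arbitrary shape. Consider first a weaker heterogeneity $\hat f=f+f_1$, with $f_1\geq0$ in $L^2$. The functional $J[-|\chi|]+\int f_1\chi$ is convex and coercive. Its minimiser is non-positive and lies in $H^2$, so it defines a bounded stationary state $\hat\phi_F\geq\phi_F$ of the new theory.

The function $\Omega$ in \eqref{Eq:Omega} increases with $\phi_F$. Hence \eqref{Eq:landscape} remains true for the energy measured from $\hat\phi_F$, with the same $N$ and $E_b$. The derivation of \eqref{Eq:well} also applies, with $\frac32\sup\hat\phi_F$ in place of $\kappa$. Thus \emph{the barrier of every such heterogeneity is at least $E_b$, and statement (B) holds for it}.

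A strong heterogeneity can instead remove the false vacuum. In the family \eqref{Eq:family}, $q$ does not depend on $a$. As $a\to0$ the two states merge at $\phi_*:=\sqrt{(1+2q)/3}$, which is stationary for the force $f_*:=-\nabla^2\phi_*+U'(\phi_*)$. Since $f-f_*$ is of order $a^2$ and $E_b$ of order $a^3$, the barrier vanishes with the exponent $3/2$ found in one dimension in Ref.~\cite{Kato2001}.

Let $\hat f$ be any bounded force and $\phi$ a bounded stationary state for it. Subtract the equations for $\phi$ and $\phi_*$, multiply by $u$, and integrate. Using $U''(\phi_*)=q$ and $\int uf_*=-\int u\phi_*^3$, one obtains
\begin{equation}\label{Eq:spinodal}
\int u\,(\hat f+\phi_*^3)=\frac12\int u\,(\phi-\phi_*)^2(\phi+2\phi_*).
\end{equation}
Therefore, \emph{if the left side is negative, no bounded stationary state has $\phi\geq0$ everywhere}. This test is linear in $\hat f$. It is sharp, since the left side vanishes for $\hat f=f_*$.

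\section{Bubble nucleation at finite temperature\label{Sec:Thermal}}

At inverse temperature $\beta$, the semiclassical decay exponent is the saddle-point value of
\[
S_E[\chi]=\int_0^\beta\Big(\tfrac12\|\partial_\tau\chi\|_2^2+J[\chi]\Big)d\tau
\]
over fields that are periodic in the Euclidean time $\tau$ \cite{Linde1983}. A $\tau$-dependent saddle could have less action than the static bubble. The following argument excludes this at high temperature.

Let $\langle\cdot\rangle$ be the average over $\tau$, and define
\[
\|\chi\|_*:=\langle\|\chi\|_3^3\rangle^{1/3},\qquad\mathcal D[\chi]:=\langle\|\partial_\tau\chi\|_2^2+\|\nabla\chi\|_2^2\rangle .
\]
Split $\chi=\langle\chi\rangle+\chi_\perp$. The Poincar\'e and Sobolev inequalities on the cylinder of period one give, after rescaling,
\[
\|\chi_\perp\|_*^2\leq C_D\,\beta^{2-D/3}\,\mathcal D[\chi_\perp],
\]
where $C_D$ depends only on $D$. Assume that
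\begin{equation}\label{Eq:hot}
\beta\leq2\pi,\qquad4C_D\,\kappa N\beta^{2-D/3}\leq1 .
\end{equation}
The first condition gives $\langle\|\chi_\perp\|_2^2\rangle\leq\langle\|\partial_\tau\chi_\perp\|_2^2\rangle$. Using $W\geq-1/2$, Eq.~\eqref{Eq:Sobolev} and the second condition,
\[
\big\langle\|\partial_\tau\chi\|_2^2+Q[\chi]\big\rangle\geq Q[\langle\chi\rangle]+\tfrac12\mathcal D[\chi_\perp]\geq\kappa N\big(\|\langle\chi\rangle\|_*^2+2\|\chi_\perp\|_*^2\big)\geq\kappa N\|\chi\|_*^2 .
\]
The last step is a known convexity inequality \cite{Ricard2016}. It holds because $\|\langle\chi\rangle+\lambda\chi_\perp\|_*^2$ has zero derivative at $\lambda=0$ and, by H\"older's inequality, second derivative at most $4\|\chi_\perp\|_*^2$.

Averaging \eqref{Eq:tangent} over $\tau$ now gives $S_E\geq\beta E_b$ whenever $\|\chi\|_*=N$, with equality only for $\chi=u$. Every path of periodic fields from $\chi=0$ to $\chi=2u$ crosses this surface, and the static path \eqref{Eq:path} attains the bound. Thus, \emph{under condition \eqref{Eq:hot}, the min-max value of the Euclidean action is exactly $\beta E_b$}.

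\section{Conclusions\label{Sec:Conclusions}}

This article constructed heterogeneous $\phi^4$ theories in one, two and three space dimensions whose false vacuum, critical bubble and nucleation barrier are explicit. Three pointwise conditions on one profile guarantee that the bubble is the lowest pass out of the false vacuum, among configurations of any shape. Below the barrier, the value of $\int|\phi-\phi_F|^3$ decides between relaxation and nucleation. For positive bias and a wide heterogeneity, nucleation leads to unbounded growth of the new phase. For degenerate vacua in two or three dimensions, it cannot.

The results have definite limits. The admissible bubbles have thick walls, so they complement the thin-wall theory. The constant $B_0$ comes from a compactness argument and has not been computed, although the range \eqref{Eq:range} for statements (A) and (B) is explicit. The one-loop prefactor and the zero-temperature bounce are not determined. Within these limits, Eqs.~\eqref{Eq:inverse}, \eqref{Eq:family} and \eqref{Eq:barrier} provide exact benchmarks for numerical studies of seeded phase transitions.

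\begin{thebibliography}{99}
\bibitem{Gregory2014} R. Gregory, I. G. Moss, and B. Withers, JHEP \textbf{03}, 081 (2014).
\bibitem{Burda2015} P. Burda, R. Gregory, and I. G. Moss, Phys. Rev. Lett. \textbf{115}, 071303 (2015).
\bibitem{Langer1969} J. S. Langer, Ann. Phys. \textbf{54}, 258 (1969).
\bibitem{Linde1983} A. D. Linde, Nucl. Phys. B \textbf{216}, 421 (1983).
\bibitem{Coleman1978} S. Coleman, V. Glaser, and A. Martin, Commun. Math. Phys. \textbf{58}, 211 (1978).
\bibitem{Grinstein2015} B. Grinstein and C. W. Murphy, \emph{Semiclassical approach to heterogeneous vacuum decay}, arXiv:1509.05405.
\bibitem{Canaletti2024} M. Canaletti and I. G. Moss, \emph{Seeding decay of the false vacuum}, arXiv:2408.12229.
\bibitem{Blasi2026} S. Blasi, A. Ekstedt, J. H\"allfors, and K. Rummukainen, \emph{Seeded bubble nucleation on the lattice}, arXiv:2605.31194.
\bibitem{Kato2001} T. Kato, \emph{Local inhomogeneity effects on nucleation process in a high external bias}, arXiv:cond-mat/0102375.
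\bibitem{Espinosa2026} J. R. Espinosa, R. Jinno, T. Konstandin, S. Matake, and T. Miyachi, \emph{A positive definite formulation of vacuum decay with reduced symmetry}, arXiv:2604.26795.
\bibitem{Marin2020} J. F. Mar\'in, \emph{Bubble nucleation around heterogeneities in $\phi^4$-field theories}, arXiv:2008.05027.
\bibitem{Gonzalez1992} J. A. Gonz\'alez and J. A. Ho{\l}yst, Phys. Rev. B \textbf{45}, 10338 (1992).
\bibitem{LiebLoss} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (American Mathematical Society, 2001).
\bibitem{Yanagida1991} E. Yanagida, Arch. Ration. Mech. Anal. \textbf{115}, 257 (1991).
\bibitem{Shioji2013} N. Shioji and K. Watanabe, J. Differential Equations \textbf{255}, 4448 (2013).
\bibitem{Payne1975} L. E. Payne and D. H. Sattinger, Israel J. Math. \textbf{22}, 273 (1975).
\bibitem{Modica1987} L. Modica, Arch. Ration. Mech. Anal. \textbf{98}, 123 (1987).
\bibitem{Gallay2009} T. Gallay and R. Joly, \emph{Global stability of travelling fronts for a damped wave equation with bistable nonlinearity}, arXiv:0710.0794.
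\bibitem{Liu2023} Y. Liu, K. Wang, J. Wei, and K. Wu, \emph{On Dancer's conjecture for stable solutions with sign-changing nonlinearity}, arXiv:2312.00998.
\bibitem{Dupaigne2022} L. Dupaigne and A. Farina, \emph{Classification and Liouville-type theorems for semilinear elliptic equations in unbounded domains}, arXiv:1912.11639.
\bibitem{Loomis1949} L. H. Loomis and H. Whitney, Bull. Amer. Math. Soc. \textbf{55}, 961 (1949).
\bibitem{Ricard2016} \'E. Ricard and Q. Xu, Ann. Probab. \textbf{44}, 867 (2016).
\end{thebibliography}

\end{document}
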